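\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal R}
\def\st{{\tt st}}
\def\cf{{\tt cf}}
\def\etal{{\it et~al.}}

\begin{document}

\title{Sharper bounds on the multiplicity\\ of non-crossing spanning trees and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the lower bounds on the maximum number of non-crossing spanning trees and forests of $n$ points in the plane. We also improve the upper bounds for the {\em double chain}, the configuration behind these lower bounds.

(i) The double chain admits $\Omega(14.8^n)$ non-crossing spanning trees and $\Omega(16^n)$ non-crossing forests. The previous bounds, due to Huemer and de~Mier, were $\Omega(12.52^n)$ and $\Omega(13.61^n)$.

(ii) The double chain admits $O(16.6^n)$ non-crossing spanning trees and $O(18.3^n)$ non-crossing forests. The previous bounds were $O(22.12^n)$ and $O(24.68^n)$.

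Both growth constants of the double chain are thereby determined to within a factor of $1.15$.
\end{abstract}

\medskip
\textbf{\small Keywords:} {\small Geometric graph, non-crossing property, spanning tree, forest, double chain, transfer matrix.}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three on a line. A graph on $P$ with straight-line edges is {\em non-crossing} if two edges never meet outside a common endpoint. We write $\st(P)$ and $\cf(P)$ for the numbers of non-crossing spanning trees and of non-crossing cycle-free graphs (forests) on $P$. Their maxima over all $n$-element sets are $\st(n)$ and $\cf(n)$. Both grow only exponentially, by the theorem of Ajtai \etal~\cite{ACNS82}. Recent upper bounds are $\st(n)=O(88.77^n)$~\cite{CDT} and $\cf(n)=O(145.95^n)$~\cite{GSS}.

The lower bounds come from the double chain. Garc\'{\i}a, Noy and Tejel~\cite{GNT00} found $\Omega(9.35^n)$ spanning trees on it, and Dumitrescu~\cite{D99} found $\Omega(10.42^n)$. Aichholzer \etal~\cite{AHV07} found $\Omega(11.62^n)$ forests. Dumitrescu, Schulz, Sheffer and T\'oth~\cite[Theorem~2]{DSST} then bounded both quantities from both sides, and Huemer and de~Mier~\cite{HM15} sharpened three of their four bounds. We improve all four; see Table~\ref{table1}.

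\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Graph class} & \textbf{Bound} & \textbf{In \cite{DSST}} & \textbf{In \cite{HM15}} & \textbf{New}\\
\hline\hline
spanning trees & lower & $\Omega(12.00^n)$ & $\Omega(12.52^n)$ & $\mathbf{\Omega(14.8^n)}$ [Theorem~\ref{T1}]\\
 & upper & $O(24.68^n)$ & $O(22.12^n)$ & $\mathbf{O(16.6^n)}$ [Theorem~\ref{T2}]\\
\hline
cycle-free graphs & lower & $\Omega(12.26^n)$ & $\Omega(13.61^n)$ & $\mathbf{\Omega(16^n)}$ [Theorem~\ref{T1}]\\
 & upper & $O(24.68^n)$ & -- & $\mathbf{O(18.3^n)}$ [Theorem~\ref{T2}]\\
\hline
\end{tabular}
\caption{Non-crossing acyclic graphs on the double chain with $n$ points.\label{table1}}
\end{table}

The earlier constructions restrict how the two chains interact. In~\cite{DSST} each chain carries one large tree, and the other vertices hang on {\em bridges} between the chains. In~\cite{HM15} each chain carries a forest, but a component on the upper chain meets the edges between the chains in just one marked vertex. We use the bridges of~\cite{DSST} and the marked components of~\cite{HM15}, and we let a component on either chain meet any number of bridges.

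\paragraph{Our results.}
\begin{itemize}
\item[(I)] New lower bounds, $\st(n)=\Omega(14.8^n)$ and $\cf(n)=\Omega(16^n)$. The main difficulty is to exclude long cycles by a local rule. In our trees, the path from any vertex to a fixed base first visits bridges from right to left, and then from left to right. Such trees can be counted with two states per chain.
\item[(II)] New upper bounds, $O(16.6^n)$ and $O(18.3^n)$, for the double chain. We read each chain with a stack, and bound the number of continuations by a potential that depends only on the tops of the two stacks. For spanning trees, the ratio of the upper base to the lower base drops from more than $1.76$ to less than $1.13$.
\end{itemize}
All computations involve matrices of order at most four and can be repeated with a calculator.

\subsection{Preliminaries}

\paragraph{The double chain.}
The double chain $D_{p,q}$ consists of an upper convex chain $U=(u_1,\dots,u_p)$ and a lower convex chain $L=(\ell_1,\dots,\ell_q)$, bent away from each other and mutually visible. We need only its crossing pattern. Two edges within one chain cross exactly when their endpoints interleave. Two {\em middle edges} $u_i\ell_j$ and $u_{i'}\ell_{j'}$ cross exactly when $(i-i')(j-j')<0$. There are no other crossings. Put $D_n=D_{\lceil n/2\rceil,\lfloor n/2\rfloor}$.

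Given a non-crossing graph on $D_{p,q}$, a {\em component} will always mean a connected component of the subgraph induced by $U$ or by $L$. A {\em bridge} is a maximal connected set of middle edges. The middle edges, and hence the bridges, are ordered from left to right. A vertex is {\em active} if it lies on a bridge.

Two spanning trees placed side by side can be joined by the edge $u_pu_{p+1}$. Hence we have $\st(D_{p,q})\,\st(D_{p',q'})\le\st(D_{p+p',q+q'})$, and by Fekete's lemma $\lambda_{\st}=\lim\st(D_n)^{1/n}$ exists. Taking $(p',q')=(q,p)$ shows that $\st(D_{p,q})\le\lambda_{\st}^{p+q}$. Therefore
\begin{equation}\label{E1}
\sum_{p,q}\st(D_{p,q})\,z^{p+q}=\infty\quad\text{implies}\quad\lambda_{\st}\ge 1/z .
\end{equation}
The same holds for forests, with a constant $\lambda_{\cf}$.

\paragraph{Points in convex position.}
We use the following facts from~\cite{FN99}. A set of $k+1$ points in convex position has $c_k=\frac1{2k+1}\binom{3k}{k}$ non-crossing spanning trees. The series $B(x)=\sum_k c_kx^k$ satisfies $B=1+xB^3$ and has radius of convergence $4/27$. The generating function $A(x)$ of non-crossing forests in convex position, with the empty forest included, converges for $x<0.12$ and satisfies
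\begin{equation}\label{E2}
A(x)=1+yB(y),\qquad\text{where } y=xA(x).
\end{equation}
The ratio $c_{k+1}/c_k=\frac32\cdot\frac{3k+1}{k+1}\cdot\frac{3k+2}{2k+3}$ increases with $k$, so $(c_k)$ is log-convex. Define
\[
\tau_b(x)=\sum_{a\ge0}c_{a+b}\,x^a,\qquad
K(x,y)=\sum_{a,b\ge0}c_{a+b}\,x^ay^b=\frac{xB(x)-yB(y)}{x-y}.
\]
On the diagonal, $K(x,x)=B+(B-1)/(1-3xB^2)$ with $B=B(x)$.

\begin{lemma}\label{L1}
Let $b\ge1$. Then $\tau_b(v)\ge 49200\,v^6\,5^b$ for all $v>0$, and $\tau_b(z)\ge0.13\cdot5^b$ for all $z\ge1/15$.
\end{lemma}
\begin{proof}
Let $m_b=\inf_v v^{-6}\tau_b(v)$. Log-convexity of $(c_k)$ and the Cauchy--Schwarz inequality give $\tau_b(\sqrt{vv'})^2\le\tau_{b-1}(v)\tau_{b+1}(v')$, so $(m_b)$ is log-convex. Substituting $v=(B-1)/B^3$, we have
\[
\tau_1=B^3,\qquad \tau_2=B^3(B^2+B+1),\qquad \tau_3=B^3(B^4+2B^3+3B^2+3B+3).
\]
The function $v^{-6}\tau_b(v)$ is convex in $\ln v$. For $b=1,2,3$ its minimum is attained near $B=1.400$, $1.370$, $1.351$, and $m_b/5^b$ is within $2$ of $57195$, $49210$, $49306$, respectively. By log-convexity, the middle value is the least over all $b\ge1$.

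Similarly, $c_k/5^k$ is least for $k=5$, where it exceeds $0.087$. Hence $\tau_b(z)\ge0.087\cdot5^b\sum_a(5z)^a\ge0.13\cdot5^b$.
\end{proof}

\section{Lower bound on the maximum number of non-crossing spanning trees and forests}

\begin{theorem}\label{T1}
The double chain satisfies $\st(D_n)=\Omega(14.8^n)$ and $\cf(D_n)=\Omega(16^n)$. Consequently, $\st(n)=\Omega(14.8^n)$ and $\cf(n)=\Omega(16^n)$.
\end{theorem}

We describe a family of graphs that is built bridge by bridge, prove that its members are acyclic, and then count them. Apart from two base components, every component has one active vertex called its {\em root}. An active vertex that is not a root is a {\em sink}. Each bridge has one sink, except that forests may also have bridges with no sink.

\paragraph{Bridges as words.}
Consider a bridge with a sink $s\in U$, and let $\ell$ be the last neighbor of $s$. Consecutive edges of the bridge share a vertex. For each step from an edge to the next, up to the edge $s\ell$, record the chain of the vertex that is dropped. For each later step, record the chain of the vertex that is added. This gives two words $w,w'$ over $\{U,L\}$. Here $w$ is arbitrary, while $w'$ is empty or starts with $U$. Every such pair comes from exactly one combinatorial type of bridge with a sink on $U$. The sequence
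\[ w\;s\;\ell\;w' \]
lists each vertex of the bridge once, in left-to-right order on either chain. Bridges with a sink on $L$ are treated symmetrically. A bridge with no sink is listed as $w\,u\,\ell$, where $u\ell$ is its last edge.

\paragraph{Building a chain.}
Each active vertex contributes one {\em segment} of consecutive vertices to its chain, and all other vertices of the segment are inactive. Between segments the chain is in {\em state} 0 or 1. In state 1 there is one {\em open} component: its root is already placed, and it will receive at least one more vertex. In state 0 there is no open component.

Some vertices are declared {\em supplies}; they wait to be taken by a later root. A {\em supply run} is any number (possibly zero) of new inactive supplies, and it leaves the chain in state 0. A {\em continuation} adds any number of new inactive vertices to the open component. After that, either the component stays open, or the last vertex just added completes it and a supply run follows.

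Every root has {\em type} $F$ or $C$, and every sink is {\em early} or {\em late}. The possible segments are the following, where $a,b\ge0$.
\begin{itemize}
\item[(a)] {\em State 0, root of type $F$.} The root takes the last $a$ unused supplies of its chain into its component. Then either $b$ new vertices complete the component and a supply run follows, or some number of new vertices are added and the component is left open.
\item[(b)] {\em State 0, root of type $C$.} As in (a), except that the $a$ vertices are not supplies. They are new vertices placed immediately before the root.
\item[(c)] {\em State 0, early sink.} The sink is a supply, and a supply run follows.
\item[(d)] {\em State 1, root of either type.} Its component consists of $a$ new vertices, the root, and $b$ new vertices, all consecutive. A continuation of the open component follows.
\item[(e)] {\em State 1, late sink.} The sink joins the open component. Either it completes this component and a supply run follows, or a continuation follows.
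\end{itemize}
Whenever a component is completed, we choose any non-crossing spanning tree on its vertices. We allow the following bridges, together with the mirror images of the first two.
\begin{itemize}
\item[(B1)] The sink is early and lies on $U$. The roots on $U$ listed in $w'$ have type $C$, and all other roots have type $F$.
\item[(B2)] The sink is late and lies on $U$. All roots have type $C$, and $U$ remains in state 1 throughout~$w$.
\item[(B3)] (For forests only.) There is no sink and all roots have type $F$. Both chains are in state 0 after the bridge.
\end{itemize}
A {\em block} is a nonempty sequence of bridges, with all the choices above, that starts in the pair of states $(0,0)$ and ends at the first return to $(0,0)$ after a bridge. A block may take more supplies than it creates. Let $n(\beta)$ be the number of new vertices of a block $\beta$. Let $e_U(\beta)$ and $e_L(\beta)$ be the numbers of supplies created minus supplies taken on the two chains, and put $e=e_U+e_L$.

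Start each chain with $m$ inactive supplies and append a sequence of blocks. Call the sequence {\em feasible} if the first supply of each chain is never needed. In that case, join the unused supplies of each chain by a path, from left to right. This gives the two {\em base components}. Finally add the edge $u_1\ell_1$.

\begin{lemma}\label{L2}
A feasible sequence yields a non-crossing forest in which every tree has a middle edge. If {\rm(B3)} is not used, this forest is a spanning tree. For fixed $m$, distinct sequences yield distinct graphs.
\end{lemma}
\begin{proof}
A root takes the most recent unused supplies, and no supply is created while a component is open. Hence no unused supply lies between two vertices of a completed component. It follows that the components formed in (a) and the base components interleave with no other component completed before them. The same is clear for (b) and (d). So the graph is non-crossing.

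Direct the edges of each non-base component towards its root, and the edges of each bridge towards its sink. In a (B3) bridge use any one vertex in place of the sink. Direct the base components and $u_1\ell_1$ towards $u_1$. Every vertex now has out-degree at most one, so it suffices to exclude directed cycles. Suppose that bridge $j$ has a sink, which lies in the component $Q$.

If the sink is late, then by (B2) the component $Q$ was already open before bridge $j$. Its root lies in a bridge $i<j$. If the sink is early, then $Q$ is a base component, or the sink was taken by a later root of type $F$ on the same chain. By (B1) this root is not in bridge $j$. It lies in a bridge $i>j$, which is of kind (B1) or (B3) because it has a root of type $F$.

Thus, along a directed path, the index of the bridge first strictly decreases and then strictly increases. The path ends at $u_1$ or in a (B3) bridge. This proves the first two claims.

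No component is open just after a (B3) bridge. So a decreasing step never passes from a later bridge to this bridge or to an earlier one. Hence a (B3) bridge is the rightmost bridge of its tree. We can therefore recover the (B3) bridges from the graph, as the rightmost bridges of the trees that avoid $u_1$. This determines all roots and sinks, and the words of all bridges. A sink is late exactly when it lies to the right of the root of its component, so the types are determined too. The components then determine the segments.
\end{proof}

\paragraph{Balancing the supplies.}
For fixed $z>0$, let $\Psi^*(v)=\sum_\beta z^{n(\beta)}v^{-e(\beta)}$, summed over all blocks.

\begin{lemma}\label{L3}
Suppose that $\Psi^*(v)>1$ for every $v>0$. Then for some $z'<z$, the sum of $(z')^{|V(G)|}$ over the graphs $G$ of Lemma~\ref{L2} is infinite.
\end{lemma}
\begin{proof}
There are blocks with $e>0$ and blocks with $e<0$. Two such blocks make the sum exceed 1 outside a compact interval of values $v$. By compactness, some finite set of blocks already makes it exceed 1 for all $v$. We may assume that this set is closed under exchanging $U$ and $L$. The property persists when $z$ is replaced by a slightly smaller $z'$.

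Let the finite sum attain its minimum $\mu>1$ at $v_*$. Choose $N$ blocks independently, each with probability $(z')^{n(\beta)}v_*^{-e(\beta)}/\mu$. Since $v_*$ is a minimum, $e$ has mean zero, and by symmetry so do $e_U$ and $e_L$. For large $N$, with probability at least $1/2$ all partial sums of $e_U$ and $e_L$ have absolute value at most $N^{2/3}$. Such sequences are feasible for $m=\lceil2N^{2/3}\rceil$. Their graphs contribute at least $\mu^N\exp(-O(N^{2/3}))$, which tends to infinity.
\end{proof}

\paragraph{The transfer matrix.}
In $\Psi^*(v)$ every vertex has weight $z$, every supply has an additional weight $1/v$, and taking a supply has weight $v$. Consider a component left open in (a) that eventually has $b\ge1$ vertices to the right of its root. Summing over $a$ and over its spanning trees, it has weight $z\tau_b(v)z^b$. In (b) the weight is $z\tau_b(z)z^b$. By Lemma~\ref{L1}, for $z\ge1/15$ we do not increase $\Psi^*$ if we charge $49200v^6z$ or $0.13z$, respectively, for opening the component, and $5z$ for each of these $b$ vertices. Let $\Psi(v)\le\Psi^*(v)$ be the resulting sum. Put
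\[
\rho=\frac1{1-z/v},\qquad \sigma=\frac1{1-5z},\qquad \kappa=zK(z,z).
\]
A supply run has weight $\rho$. A continuation has weight $\sigma$ if the component stays open, and $(\sigma-1)\rho$ otherwise. Index rows by the state before a segment and columns by the state after it. Roots of types $F$ and $C$ have the weight matrices
\[
F=\begin{pmatrix} zK(v,z)\rho & 49200\,v^6z\sigma\\ \kappa(\sigma-1)\rho&\kappa\sigma\end{pmatrix},\qquad
C=\begin{pmatrix} \kappa\rho & 0.13\,z\sigma\\ \kappa(\sigma-1)\rho&\kappa\sigma\end{pmatrix}.
\]
Roots that keep the chain in state 1, early sinks, and late sinks have, respectively,
\[
P=\begin{pmatrix}0&0\\0&\kappa\sigma\end{pmatrix},\qquad
S=\begin{pmatrix}\rho-1&0\\0&0\end{pmatrix},\qquad
S'=\begin{pmatrix}0&0\\(\sigma-1)\rho&\sigma-1\end{pmatrix}.
\]
Let $\Phi$ be a symmetric $2\times2$ array of weights, whose rows and columns are indexed by the states of $U$ and $L$. Prepending a segment with matrix $X$ maps $\Phi$ to $X\Phi$ on $U$, and to $\Phi X^T$ on $L$. Prepending an arbitrary word, with matrix $X$ for the letter $U$ and matrix $Y$ for the letter $L$, gives
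\[
\R_{X,Y}(\Phi)=\sum_{i,j\ge0}\binom{i+j}{i}X^i\Phi\,(Y^T)^j .
\]
When the series converges, this is the solution $Z$ of the linear system $Z=\Phi+XZ+ZY^T$. Reading $w\,s\,\ell\,w'$ from the right, the bridges (B1) and (B2) with a sink on $U$ give
\[
H(\Phi)=\R_{F,F}\Big(S\big(\Phi+C\,\R_{C,F}(\Phi)\big)F^T\Big)+\R_{P,C}\Big(S'\big(\Phi+C\,\R_{C,C}(\Phi)\big)C^T\Big).
\]
For spanning trees, one bridge therefore acts as $\Phi\mapsto H(\Phi)+H(\Phi)^T$. For forests we add the term $\R_{F,F}\big(F\,{\rm diag}(\Phi_{00},0)\,F^T\big)$, which accounts for (B3). Let $M$ be the $3\times3$ matrix of this map in the coordinates $(\Phi_{00},\Phi_{01},\Phi_{11})$. Split off its first coordinate, indexed by $0$, from the other two, indexed by $*$. Summing over first returns gives
\begin{equation}\label{E3}
\Psi(v)=M_{00}+M_{0*}(I-M_{**})^{-1}M_{*0},
\end{equation}
provided that $M_{**}$ has spectral radius less than 1.

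\paragraph{Proof of Theorem~\ref{T1}.}
For spanning trees take $z=1/14.8$, so that $B(z)=1.086713\ldots$ and $\kappa=0.081129\ldots$ up to rounding. For forests take $z=0.067$, so that $B(z)\approx1.085758$ and $\kappa\approx0.080276$. Table~\ref{table2} lists $M$ and the value of~\eqref{E3} at three points in each case.

\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|ccc|ccc|ccc|c}
 & $v$ & $B(v)$ & \multicolumn{3}{c|}{first row of $M$} & \multicolumn{3}{c|}{second row} & \multicolumn{3}{c|}{third row} & $\Psi(v)$\\
\hline\hline
 & .142 & 1.34722 & .8169&.2111&.0043 & .5102&.3960&.0179 & .3817&.6233&.2038 & 1.0075\\
\st & .143 & 1.35860 & .8136&.2174&.0045 & .5025&.3927&.0178 & .3754&.6180&.2037 & 1.0059\\
 & .144 & 1.37146 & .8129&.2243&.0046 & .4955&.3897&.0178 & .3694&.6129&.2037 & 1.0074\\
\hline
 & .140 & 1.32756 & .8553&.1891&.0038 & .5266&.3847&.0172 & .3813&.6017&.1966 & 1.0275\\
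\cf & .142 & 1.34722 & .8455&.2000&.0040 & .5107&.3777&.0171 & .3687&.5914&.1964 & 1.0199\\
 & .144 & 1.37146 & .8444&.2125&.0043 & .4975&.3717&.0170 & .3573&.5818&.1963 & 1.0231
\end{tabular}
\caption{The transfer matrix and the weight of a block, with errors below $2\cdot10^{-4}$.\label{table2}}
\end{table}

The function $\Psi$ is a series in $v$ and $1/v$ with nonnegative coefficients. So it is a convex function of $\ln v$, with values in $(0,\infty]$. In either case call the three listed values $\Psi_1,\Psi_2,\Psi_3$. The middle one is the smallest, and the two gaps in $\ln v$ differ by a factor less than $1.02$. By convexity, for every $v>0$,
\[
\Psi(v)\ \ge\ \Psi_2-1.02\max\{\Psi_1-\Psi_2,\ \Psi_3-\Psi_2\}\ >\ 1.003 .
\]
Thus Lemma~\ref{L3} applies. For spanning trees, \eqref{E1} gives $\lambda_{\st}>14.8$.

For forests we use one more step, which extends the insertion of isolated vertices in~\cite{HM15}. After each vertex of a graph from Lemma~\ref{L2}, insert any number of new consecutive points into its chain, and draw any non-crossing forest on them. No crossing arises. The inserted points can be recognized, since they form the trees with no middle edge. In the generating function, each original vertex now has weight $y=xA(x)$.

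Choose $x$ by $1/x=1/z+B(z)$. By~\eqref{E2} we also have $1/x=1/y+B(y)$. The function $1/t+B(t)$ is strictly decreasing on $(0,z]$, so $y\ge z$. Hence the generating function of forests diverges at $x$, and
\[
\lambda_{\cf}\ \ge\ \frac1{0.067}+B(0.067)\ >\ 16.01 .
\]
This completes the proof of Theorem~\ref{T1}. \qed

\section{Upper bound for the number of non-crossing spanning trees and forests of the double chain}

\begin{theorem}\label{T2}
For $p+q=n$ we have $\st(D_{p,q})=O(16.6^n)$ and $\cf(D_{p,q})=O(18.3^n)$.
\end{theorem}

Let $G$ be a non-crossing forest. In each tree of $G$ select one component, by some fixed rule, and call it {\em terminal}. Every other component has a unique middle edge that leads towards the terminal component of its tree. We call the endpoint of this edge in the component its {\em root}, and say that the root {\em sends} the edge. Every middle edge is sent by exactly one root. Give $G$ the weight $\eps^t$, where $t$ is its number of trees. We take $\eps=1$ to count forests, and a small constant $\eps>0$ to count spanning trees.

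\paragraph{Reading one chain.}
Read a chain from left to right. The components that have been started but not completed form a stack. A {\em move} reads one vertex, which either starts a new component or belongs to the top one. The move specifies which of these holds, whether the vertex is a root, whether it completes its component, and whether a new component is terminal.

A component on the stack is {\em settled} if it is terminal or its root has been read. Fix $v=1/8$ and $r=2.8$. If $s$ of its vertices have been read, its {\em value} is
\[
w_s=\sum_{j\ge1}c_{s+j-1}v^j\quad\text{if it is settled},\qquad
w'_s=r\sum_{j\ge1}j\,c_{s+j-1}v^j\quad\text{otherwise}.
\]
The {\em weight} of a move is the factor by which it changes the product of the values on the stack. This is multiplied by $c_k$ if the move completes a component with $k+1$ vertices, and by $\eps$ if it starts a terminal component. Over a whole chain the values cancel. So the product of the weights counts the choices of trees on the components, with a factor $\eps$ for each terminal one.

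Put $\eta_s=vc_s/w_s$ and $\pi_s=rw_s/w'_s$. Both sequences are nonincreasing, because $(c_k)$ is log-convex. Indeed, $1/\eta_s=\sum_i v^ic_{s+i}/c_s$, and $1/\pi_s$ is the mean of $j$ under the weights $c_{s+j-1}v^j$. The recurrences $w_s=v(c_s+w_{s+1})$ and $w'_s=vw'_{s+1}+rw_s$ give
\begin{equation}\label{E4}
(1-\pi_s)\,\pi_{s+1}=\pi_s(1-\eta_s).
\end{equation}
With $B=B(1/8)=\sqrt5-1$, we have
\[
\eta:=\eta_1=B^{-3}\approx0.52951,\quad \pi:=\pi_1=1-3vB^2\approx0.42705,\quad w_1=B-1,\quad w'_1=r(B-1)/\pi .
\]
The {\em level} $\theta\in[0,1]$ of the stack is $\pi_s/\pi$ if the top component is unsettled and $s$ of its vertices have been read. Otherwise the level is $0$.

For a nonnegative affine function $\phi$ on $[0,1]$, write $\phi_0=\phi(0)$, $\phi_1=\phi(1)$ and $\phi_*=\max\{\phi_0,\phi_1\}$. For two such functions define
\begin{align*}
N_0(\phi,\psi)&=3.7640\,\phi_0+1.5479\,\phi_1+4.2361\,\phi_*+1.2361\,\psi_0+1.2361\,\eps\,\phi_0,\\
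N_1(\phi,\psi)&=5.3118\,\phi_1+0.8197\,\phi_*+0.8102\,\psi_0+\psi_1+0.6461\,\psi_*+\eps\,(\phi_1+0.2361\,\phi_0).
\end{align*}

\begin{lemma}\label{L4}
Consider a stack of level $\theta$. Multiply the weight of each possible move by $\psi(\theta')$ if it reads a root, and by $\phi(\theta')$ otherwise, where $\theta'$ is the new level. The sum of these products is at most $(1-\theta)N_0(\phi,\psi)+\theta N_1(\phi,\psi)$.
\end{lemma}
\begin{proof}
A one-vertex component leaves the level unchanged. So the moves that start a component contribute exactly
\begin{equation}\label{E5}
\psi(\theta)+w_1\psi_0+w'_1\phi_1+\eps\big(\phi(\theta)+w_1\phi_0\big).
\end{equation}
We claim that the other moves contribute at most
\begin{equation}\label{E6}
\frac{(1-\eta)\,\phi(\theta)+(\eta-\theta\pi)\,\phi_*}{v}+\frac{\theta\pi}{rv}\big((1-\eta)\psi_0+\eta\psi_*\big).
\end{equation}
For an empty stack there is nothing to prove. If the top component is settled, then $\theta=0$ and these moves have total weight $1/v$. A fraction $\eta_s\le\eta$ of this weight completes the component, and the rest keeps the level at $0$. This gives~\eqref{E6}.

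Now let the top component be unsettled, so that $\pi_s=\theta\pi$. Reading its root has total weight $\pi_s/(rv)$. Again a fraction $\eta_s\le\eta$ completes the component, and the rest leads to level $0$. This gives the second term of~\eqref{E6}. Reading a non-root has weight $(1-\pi_s)/v$ and leads to the level $\theta'=\pi_{s+1}/\pi\le\theta$. By~\eqref{E4} and $\pi_s\le\eta$,
\[
(1-\pi_s)\,\theta'\ge(1-\eta)\,\theta,\qquad (1-\pi_s)(1-\theta')\ge(1-\eta)(1-\theta).
\]
Hence $(1-\pi_s)\phi(\theta')\le(1-\eta)\phi(\theta)+(\eta-\pi_s)\phi_*$, which gives the first term.

The sum of~\eqref{E5} and~\eqref{E6} is affine in $\theta$. Its values at $0$ and $1$, with the coefficients rounded up, are $N_0$ and $N_1$.
\end{proof}

\paragraph{Reading both chains.}
Let $u$ and $\ell$ be the last vertices read on $U$ and $L$; initially they are two dummy vertices. We draw the middle edges of $G$ from left to right, and maintain that no undrawn edge has an endpoint before $u$ or before $\ell$. A root that has been read {\em waits} if the edge it sends is not yet drawn. There are three modes, and we start in mode~I.
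\begin{itemize}
\item[I.] {\em No root waits.} If $u$ is the last vertex of $U$, or if an unread vertex sends an edge to $u$, switch at once to mode III. Otherwise read the next vertex of $U$. If it is not a root, stay in mode I. If it is a root, then either it sends its edge to $\ell$ (mode I), or it waits (mode II).
\item[II.] {\em The root $u$ waits, and its edge goes to an unread vertex.} Read the next vertex $\ell'$ of $L$. If it is not a root, then either $u$ sends its edge to $\ell'$ (mode I), or it keeps waiting (mode II). If $\ell'$ is a root, then one of $u,\ell'$ sends the edge $u\ell'$, since otherwise their two edges would cross. The other one waits, so we are in mode II or in its mirror image.
\item[III.] {\em No root waits, and $u$ is the last vertex of $U$ or will receive another edge.} Read the next vertex of $L$. If it is not a root, stay in mode III. If it is a root, it must send its edge to $u$, and we return to mode I.
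\end{itemize}
Every forest gives a run of $n$ moves. The run determines the middle edges and the vertex sets of the components, and its weight accounts for the trees on the components. Thus the total weight of the forests is at most the total weight of all runs of $n$ moves that follow these transitions.

\paragraph{Proof of Theorem~\ref{T2}.}
Let $\theta_U$ and $\theta_L$ be the levels of the two stacks. Assign the potential $1$ to mode I, $X(\theta_U,\theta_L)$ to mode II, $X(\theta_L,\theta_U)$ to the mirror image of mode II, and $Y(\theta_L)$ to mode III. Here $X$ and $Y$ are positive and affine in each variable, with values $X_{ij}$ and $Y_j$ for $i,j\in\{0,1\}$. Suppose that for all such $i,j$,
\begin{align}
N_i\big(1,\ 1+X(\cdot,j)\big)+\Lambda Y_j&\le\Lambda,\notag\\
N_j\big(1+X(i,\cdot),\ X(i,\cdot)+X(\cdot,i)\big)&\le\Lambda X_{ij},\label{E7}\\
N_j(Y,1)&\le\Lambda Y_j .\notag
\end{align}
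These conditions correspond to modes I, II and III. By Lemma~\ref{L4} and affine interpolation, the weighted sum of the potentials after one move is then at most $\Lambda$ times the current potential. The potentials are bounded away from zero, so the runs of $n$ moves have total weight $O(\Lambda^n)$.

Direct substitution shows that both rows of Table~\ref{table3} satisfy all ten inequalities~\eqref{E7} strictly. For example, in the first row the first condition with $(i,j)=(1,0)$ reads $16.594\ldots<16.6$.

\begin{table}[h]
\centering
\begin{tabular}{c|c||cccc|cc}
$\eps$ & $\Lambda$ & $X_{00}$ & $X_{01}$ & $X_{10}$ & $X_{11}$ & $Y_0$ & $Y_1$\\
\hline\hline
0 & 16.6 & 1.934 & 1.477 & 1.829 & 1.342 & 0.2025 & 0.235\\
1 & 18.3 & 2.02 & 1.58 & 1.93 & 1.46 & 0.192 & 0.225
\end{tabular}
\caption{Potentials that satisfy~\eqref{E7}.\label{table3}}
\end{table}

The second row gives the bound for forests. By strictness, the first row remains valid for some constant $\eps>0$. Every spanning tree has weight $\eps$, so there are $O(16.6^n/\eps)=O(16.6^n)$ of them. \qed

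\section{Conclusion}

Several questions remain open.

\smallskip
1. We have shown that $14.8<\lambda_{\st}\le16.6$ and $16<\lambda_{\cf}\le18.3$, but we could not determine either constant. Our lower bound permits only one open component per chain. Our upper bound excludes no cycle that passes through both chains. Can the two constants be computed exactly?

\smallskip
2. We do not improve the lower bound for triangulations. There, the bound $\Omega(8.65^n)$ of~\cite{DSST} was raised to $\Omega(9.08^n)$ by the Koch chains of Rutschmann and Wettstein~\cite{RW23}. Do these chains also have exponentially more spanning trees than the double chain? By Theorem~\ref{T2}, any construction with base greater than $16.6$ would show that the double chain is not extremal.

\end{document}
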